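# LOCALLY FINITE TWIN BN-PAIRS WITHOUT ROOT GROUPS, AND THE THICKNESS OF STRONGLY TRANSITIVE TWINNINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** — *A finite thick irreducible building of rank at least two with a strongly transitive group is Moufang. We show that this fails for locally finite twin buildings: every irreducible right-angled type of rank at least two carries a continuum of counterexamples. Strong transitivity does restrict the thickness. Every panel has $p^f$ or $p^f+1$ chambers for some prime $p$, and in right-angled types there is no other restriction.*

**Keywords:** twin buildings, twin trees, BN-pairs, Moufang property, doubly transitive groups.

## Introduction

There are two classical symmetry conditions on a building. Strong transitivity corresponds to a $BN$-pair, and the stronger Moufang property corresponds to a system of root groups. Thick irreducible spherical buildings of rank at least three are always Moufang. J. Tits conjectured that in rank two the conditions agree for finite buildings [T1]. This was proved by F. Buekenhout and H. Van Maldeghem, using the classification of finite simple groups [BVM]. P.-E. Caprace and N. Monod obtained an analogue for locally finite irreducible Euclidean buildings of dimension at least two [CM].

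Both conditions make sense for twin buildings, where they correspond to twin $BN$-pairs and to twin root data [T4]. In irreducible 2-spherical types of rank at least three the Moufang property is again automatic, provided a few rank two residues over $\mathbf F_2$ and $\mathbf F_3$ are excluded [MR; AB, 8.27]. When panels may be infinite, K. Tent has obtained strongly transitive twin trees by free constructions [Te]. But the locally finite examples of irreducible type and rank at least two known to us all come from twin root data. They include the Kac-Moody groups over finite fields, the twin trees of J. Tits [T3], the right-angled twinnings of B. Rémy and M. Ronan [RR], and the examples of S. Bischof [Bi]. As far as we know, the twin form of Tits' conjecture was open even for trees.

**Question.** — *Let $\Delta$ be a thick, locally finite twin building, of irreducible type and rank at least two, with a strongly transitive group. Must $\Delta$ be Moufang? Which thicknesses can it have?*

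The first answer is negative. A more precise form of the following result is proved in 4.B and 4.C.

**Theorem.** — *Let $(W,S)$ be an irreducible right-angled Coxeter system of rank at least two, and let $d\geq5$ be an odd prime power. There is a continuum of pairwise non-isomorphic twin buildings of type $(W,S)$, with panels of size $d$, which are not Moufang but admit a strongly transitive group. This group can be chosen finitely generated and not residually finite.*

Although root groups may be missing, the numerical restriction that they impose on panels survives. Call an integer $d\geq3$ *admissible* if $d$ or $d-1$ is a prime power. The next result combines 3.C and 5.C.

**Theorem.** — *In any twin building as in the question, the size of every panel is admissible. Conversely, if $(W,S)$ is right-angled, every family $(d_s)_{s\in S}$ of admissible integers is the family of panel sizes of a twin building of type $(W,S)$ with a strongly transitive group.*

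For instance, the regular tree of valency $15$, $21$ or $22$ can be twinned [RT], but none of its twinnings is strongly transitive. The first half of this theorem uses the classification of finite doubly transitive groups. The constructions do not.

Our groups are generated by finite subgroups indexed by roots. In a twin root datum, the commutator of two root groups indexed by nested roots involves only the roots strictly between them. Here we let one of the two groups invert the other.

We use from [RR] the choice of unrelated rank one groups for the different types, with a torus acting type by type. We also follow the order of construction of that paper: first the Borel subgroup as a direct limit, then the spherical parabolic subgroups, then their amalgam. The parabolic subgroups of [RR] are given by Levi decompositions. Ours are obtained as groups acting on the opposite building. When no inversion takes place and all rank one groups are projective, the result is a variant of the groups of [RR].

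Section 1 collects the facts on buildings that we need. Section 2 defines the finite groups which become the stabilizers of pairs of residues, and Section 3 assembles them into a twinning. Section 4 shows that the Moufang property fails. Section 5, which depends only on 1.A, treats the thickness.

Throughout, $S$ is finite and groups act on the left. Automorphisms preserve types and each half of a twin building.

## 1. Twin buildings and developments

This section fixes notation and states the local criterion by which we shall recognize buildings.

**1.A** *Twin buildings.* — Our reference is [AB, Chapters 5, 6 and 8].

**1.A.1** Let $(W,S)$ be a Coxeter system with length function $\ell$. We view $W$ as a thin building. Its residues are the cosets $wW_I$, and the finite ones are called *spherical*. The *roots* are the translates of the sets $\alpha_s=\{w:\ell(sw)>\ell(w)\}$. They form a set $\Phi$. The complement of a root $a$ is written $-a$, and $a$ is *positive* if it contains $1$.

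A *twin building* is a pair of buildings $\Delta_\pm$ of type $(W,S)$ with a map $\delta^*:\Delta_+\times\Delta_-\to W$. The usual axioms amount to the following two conditions, where $\delta^*(x,y)=w$ and $s\in S$.

(Tw$_-$) On the $s$-panel of $y$, the map $\delta^*(x,\cdot)$ takes only the values $w$ and $ws$, and takes the longer one exactly once.

(Tw$_+$) On the $s$-panel of $x$, the map $\delta^*(\cdot,y)$ takes only the values $w$ and $sw$, and takes the longer one exactly once.

Chambers $x,y$ are *opposite* if $\delta^*(x,y)=1$. A group is *strongly transitive* if it is transitive on opposite pairs. For thick twin buildings, such actions correspond to twin $BN$-pairs.

An opposite pair $(x_1,y_1)$ lies in a unique twin apartment $\mathbb A=\{x_w,y_w:w\in W\}$, where $\delta^*(x_v,y_w)=v^{-1}w$. A root $a$ defines the *twin root*
$$\{x_w:w\in a\}\cup\{y_w:w\notin a\}.$$
Its *root group* consists of the automorphisms which fix it pointwise and act trivially on each panel having two chambers in it. The twin building is *Moufang* if each root group is transitive on the twin apartments containing its twin root.

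**1.A.2** We shall use Tits' rigidity theorem [AB, 5.205]: *an automorphism of a thick twin building is trivial if it acts trivially on all panels of some chamber and fixes an opposite chamber.* We also need the following standard fact.

**Lemma.** — *An automorphism fixing $x_1$ and $y_s$ fixes the twin root of $\alpha_s$ pointwise.*

*Proof.* Let $v\in\alpha_s$. Along a minimal gallery from $x_1$ to $x_v$, the codistance to $y_s$ gets longer at each step. By (Tw$_+$), each chamber of the gallery is fixed if the previous one is. For $w\notin\alpha_s$, apply (Tw$_-$) in the same way to $x_1$ and a minimal gallery from $y_s$ to $y_w$. $\square$

**1.B** *Right-angled Coxeter groups.* — From here to the end of Section 4, $(W,S)$ is right-angled. Let $s^\perp$ be the set of generators other than $s$ which commute with $s$. The root $w\alpha_s$ has a well-defined *type* $s$. The centralizer of $s$ is $\langle s\rangle\times W_{s^\perp}$, and the stabilizer of $\alpha_s$ is $W_{s^\perp}$. A root *cuts* a set of chambers if both it and its complement meet the set. A residue $R$ is cut by $\alpha_s$ if and only if $sR=R$.

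Suppose $sR=R$, with $R=wW_I$ spherical. Then $w^{-1}sw$ is a reflection of $W_I$ conjugate to $s$, so it equals $s$. This gives the first half of the following statement, and the second half is immediate.

$(\star)$ *A spherical residue cut by $\alpha_s$ lies in $\langle s\rangle\times W_{s^\perp}$. A root other than $\pm\alpha_s$ which cuts $\langle s\rangle\times W_{s^\perp}$ has its type in $s^\perp$ and is fixed by $s$.*

For $C\subset W$, let $\mathcal R(C)$ be the poset of spherical residues meeting $C$. For a spherical subset $J\subset S$ and a spherical residue $R$, put
$$C_J=\bigcap_{s\in J}(-\alpha_s),\qquad \mathcal R_J=\mathcal R(C_J),\qquad K(J,R)=\{s\in J:sR=R\}.$$
In particular $C_\varnothing=W$. An element $s\in J$ exchanges $\pm\alpha_s$ and fixes $\alpha_r$ for the other $r\in J$. Hence each $W_J$-orbit of spherical residues meets $\mathcal R_J$ exactly once, and the stabilizer of $R$ in $W_J$ is $W_{K(J,R)}$.

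**1.C** *Developments.* — Let $C$ be $\{1\}$ or one of the sets $C_J$. An action on a building has *fundamental domain $C$* if we are given an embedding of $\mathcal R(C)$ into the spherical residues of the building, preserving types and inclusions, whose image meets each orbit exactly once. For $R$ of type $I$, we use the same words for the subset $R\cap C$ and a building of type $W_I$. Such a building is simply a product of sets indexed by $I$.

**Lemma.** — (i) *Let $G$ act on a building of type $(W,S)$ with fundamental domain $C$ and stabilizers $G(R)$. Then $G$ is the direct limit of the $G(R)$, and the building is determined by this system of groups.*

(ii) *Conversely, let $(G(R))_{R\in\mathcal R(C)}$ be groups with compatible injections $G(R')\to G(R)$ for $R'\subset R$. Suppose that for each $R$, of type $I$ say, $G(R)$ acts on a thick building $\prod_{r\in I}\Omega_r$ with fundamental domain $R\cap C$ and stabilizers $G(R')$. Then the $G(R)$ embed in their direct limit $G$. Moreover $G$ acts on a building of type $(W,S)$ with fundamental domain $C$, with stabilizers $G(R)$, and with the given actions on residues.*

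*Proof.* (i). The realization of the poset of spherical residues of a building is simply connected [D]. So [BH, II.12.20–21] applies, and identifies this poset with the poset of cosets of the $G(R)$.

(ii). The realization of $\mathcal R(C)$ is a cube complex, whose cubes are the intervals of the poset. It is contractible, being a cone if $C=\{1\}$ and a retract of the Davis complex of $W$ if $C=C_J$. In the local development at $R$, the link of $R$ is the join of the discrete sets $\Omega_r$ with the link of $I$ in the nerve of $(W,S)$. This is a flag complex, so the local developments are non-positively curved. By [BH, II.12.28], the $G(R)$ embed in $G$ and the development $X$ is CAT(0).

Call the vertices of $X$ of type $\varnothing$ chambers. Two chambers are $s$-adjacent if they are joined to the same vertex of type $\{s\}$. This chamber system is connected. Its residues of spherical type correspond to the vertices of $X$, and are the given products.

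Suppose $st$ has infinite order. The edges joining chambers to vertices of type $\{s\}$ or $\{t\}$ form a locally convex graph, since no square contains two of them. Its components are therefore trees, so the $\{s,t\}$-residues are buildings too.

Since $X$ is simply connected, the chamber system is simply 2-connected. Its residues of rank two, and those of spherical type and rank three, are buildings. By Tits' local characterization [T2; Ro, 4.9], it is a building. $\square$

## 2. Local groups

We define a finite group $G_J(R)$ for each spherical $J\subset S$ and each spherical residue $R$ of $W$. It will be the stabilizer of the pair formed by $W_J$ in the positive half and $R$ in the negative half.

**2.A** *Rank one groups.* — Fix admissible integers $(d_s)_{s\in S}$. For each $s$, choose a doubly transitive group $L_s$ on a set $\Omega_s$ of size $d_s$, two points $\infty$ and $o$, and an involution $n_s$ exchanging them, in one of the following ways.

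- *Projective case.* $L_s=\mathrm{PGL}_2(F)$ acts on the projective line over a finite field $F$. Here $o=0$ and $n_s(x)=1/x$.
- *Affine case.* $L_s=\mathrm{AGL}_1(F)$ acts on $F$. The points called $\infty$ and $o$ are $0$ and $1$, and $n_s(x)=1-x$.

The stabilizer of $\infty$ is $U_s\rtimes T_s$, where $T_s$ fixes $o$ and $U_s$ is abelian and regular on $\Omega_s\setminus\{\infty\}$. In the projective case $U_s=(F,+)$. In the affine case $U_s=F^\times$ and $T_s=1$. We identify $\Omega_s\setminus\{\infty\}$ with $U_s$ by $u\mapsto u.o$.

Put $T=\prod_sT_s$. The group $W$ acts on $T$: the generator $s$ acts on $T_s$ as conjugation by $n_s$, and trivially on the other factors.

**2.B** *Linked roots.* — We fix a $W$-invariant set $\mathcal L$ of ordered pairs of roots, called *linked* pairs. It may be empty. If it is not, we require that there be non-commuting generators $\sigma,\tau$ such that:

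- in each linked pair $(a,b)$, the root $a$ has type $\sigma$ and $b$ has type $\tau$;
- $L_\tau$ is affine over a field of odd order.

We then write $\eta:U_\tau\to\{\pm1\}$ for the quadratic character.

For a root $a$ of type $s$, let $U_a=\{u_a(x):x\in U_s\}$ be a copy of $U_s$.

**Definition.** — *The group $\mathbf U$ is generated by the groups $U_a$, $a\in\Phi$. These commute pairwise, except that*
$$u_b(y)\,u_a(x)\,u_b(y)^{-1}=u_a(x)^{\eta(y)}\qquad\text{for }(a,b)\in\mathcal L .$$

So $\mathbf U$ is the semidirect product of the direct sum of the $U_a$ of type other than $\tau$ by the direct sum of those of type $\tau$. Each element has well-defined coordinates in the $U_a$. For any $\Psi\subset\Phi$, the elements with trivial coordinates outside $\Psi$ form a subgroup $U_\Psi$. Only some finite subgroups of $\mathbf U$ will enter our final group.

The group $T\rtimes W$ acts on $\mathbf U$ as follows. An element $w\in W$ sends $u_a(x)$ to $u_{wa}(x)$. An element $h\in T$ acts on $U_{w\alpha_s}$ as the $s$-component of $w^{-1}hw$ acts on $U_s$. This does not depend on the choice of $w$, since $W_{s^\perp}$ does not change $s$-components. The relations are preserved because $\mathcal L$ is invariant, $T_\tau=1$, and inversion commutes with all automorphisms of $U_\sigma$.

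Let $a$ be a root of type $s$. The cosets of $U_{\Phi\setminus\{a\}}T$ in $\mathbf U\rtimes T$ are indexed by $U_s$. Adding a fixed point $\infty$, we get an action of $\mathbf U\rtimes T$ on $\Omega_s$, which we denote by $\Omega_a$. In it, $U_a$ acts by translations and $T$ by conjugation. For $b\neq a$, the element $u_b(y)$ acts by $x\mapsto x^{\eta(y)}$ if $(a,b)\in\mathcal L$, and trivially otherwise.

**2.C** *The groups $G_J(R)$.* — Let $J$ and $R$ be spherical, and write $K=K(J,R)$. Let $\Psi(J,R)$ be the finite set of roots which meet $W_J$, do not contain $R$, and are not among the $\pm\alpha_s$ with $s\in K$.

**Definition.** — *We put*
$$G_J(R)=\prod_{s\in K}L_s\ \times\ \Bigl(U_{\Psi(J,R)}\rtimes\prod_{s\notin K}T_s\Bigr).$$
*For $s\in K$ and $x\in U_s$, we identify $u_{\alpha_s}(x)$ with $x\in L_s$, and $u_{-\alpha_s}(x)$ with $n_sxn_s$.*

Let $s\in K$. By $(\star)$, both $W_J$ and $R$ lie in $\langle s\rangle\times W_{s^\perp}$. So each $a\in\Psi(J,R)$ has its type in $s^\perp$. Consequently:

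$(\star\star)$ *For $s\in K$ and $a\in\Psi(J,R)$, the root $a$ is not linked with $\pm\alpha_s$ in either order, and both $s$ and $T_s$ act trivially on $U_a$.*

The same holds for $a=\pm\alpha_r$ with $r\in K\setminus\{s\}$.

Now let $I\subset J$ and $R'\subset R$. Then $K(I,R')\subset K$. For $s\in K\setminus K(I,R')$, at most one of $\pm\alpha_s$ lies in $\Psi(I,R')$. All other roots of $\Psi(I,R')$ lie in $\Psi(J,R)$. By $(\star\star)$, therefore, $G_I(R')$ is naturally a subgroup of $G_J(R)$. It is obtained by omitting some $U_a$, and by replacing some $L_s$ with $T_s$ or $U_{\pm\alpha_s}T_s$.

Each $s\in J$ defines an isomorphism $G_J(R)\to G_J(sR)$, written $g\mapsto s\cdot g$. If $s\in K$, it is conjugation by $n_s$. Otherwise it is the identity on the first factor and the action of 2.B on the second. By $(\star\star)$, these maps commute with the inclusions $G_J(R')\subset G_J(R)$. They define an action of $W_J$ on the system of groups $G_J(R)$.

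**2.D** *Local actions.* — Let $\Phi(R)$ be the set of positive roots not containing $R$. For $R\in\mathcal R_J$ we have
$$\Psi(J,R)=\Phi(R)\setminus\{\alpha_s:s\in K\},$$
because the only negative roots meeting $W_J$ are the $-\alpha_s$ with $s\in J$.

**Lemma.** — *The system $(G_J(R))_{R\in\mathcal R_J}$ satisfies the hypothesis of* 1.C (ii).

*Proof.* Let $R$ have type $I$, so that $K\subset I$. For $r\in I$, let $a_r$ be the positive root of type $r$ cutting $R$. If $r\in K$, then $a_r=\alpha_r$, and we let $G_J(R)$ act on $\Omega_r$ through $L_r$. If $r\notin K$, we let it act through the action $\Omega_{a_r}$ of its second factor.

For $w\in R\cap C_J$, let $p_w\in\prod_{r\in I}\Omega_r$ have $r$-coordinate $o$ if $w\in a_r$, and $\infty$ otherwise. Its coordinates in $K$ are all $\infty$. To $R'=wW_{I'}\subset R$ we attach the residue of type $I'$ of $p_w$. It consists of the points agreeing with $p_w$ outside $I'$.

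The types in $I$ commute. So each $L_r$ with $r\in K$, and each $U_{a_r}$ with $r\notin K$, moves only its own coordinate. It follows that the orbit of a residue of type $I'$ is determined by which of its coordinates outside $I'\cup K$ equal $\infty$. Thus $R\cap C_J$ is a fundamental domain.

The stabilizer of the residue attached to $R'$ is obtained from $G_J(R)$ in two steps. One replaces $L_r$ by $U_rT_r$ for $r\in K\setminus I'$, and one omits $U_{a_r}$ whenever $r\notin I'$ and $w\in a_r$. The result is $G_J(R')$. $\square$

## 3. Construction of the twinning

We now build the parabolic subgroups. The main point is that they all act on one building, which becomes the negative half.

**3.A** *Parabolic subgroups.* — Note that $G_J(W_J)$ contains $\prod_{s\in J}L_s$. We identify $W_J$ with the subgroup generated by the $n_s$.

**Definition.** — *The group $P_J$ is generated by the $G_J(R)$, for all spherical residues $R$. The relations are the inclusions of* 2.C *and the equalities $n_sgn_s=s\cdot g$, where $s\in J$ and $n_s$ is taken in $G_J(W_J)$. We put $B=P_\varnothing$.*

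The inclusions $G_I(R)\subset G_J(R)$ give compatible homomorphisms $P_I\to P_J$ for $I\subset J$. All copies of $T$ are identified in $B$. So are all copies of $U_a$ for a positive root $a$, since $-a$ is connected by galleries.

**Lemma.** — *The group $P_J$ is the direct limit of the $G_J(R)$ for $R\in\mathcal R_J$.*

*Proof.* Call this limit $P'$. We first check that, for $s\in J$, all copies of $L_s$ are identified in $P'$. They come from the residues $R\in\mathcal R_J$ with $sR=R$. Each such residue contains the $s$-panel of a chamber of $C_J\cap(\langle s\rangle\times W_{s^\perp})$. This set is convex, hence connected by galleries, and their types lie in $s^\perp$. The $s$-panels of two adjacent chambers $w,wr$ of this set lie in $wW_{\{s,r\}}$, which is spherical and stable under $s$. This proves the claim.

For arbitrary $R$ and $g\in G_J(R)$, choose $v\in W_J$ with $vR\in\mathcal R_J$, and send $g$ to $v^{-1}(v\cdot g)v\in P'$. The element $v$ is unique modulo $W_{K(J,R)}$. By the claim, that group acts on $G_J(vR)$ by conjugation in $P'$, so the choice of $v$ is irrelevant. These maps respect the relations of $P_J$. They define an inverse to the natural map $P'\to P_J$. $\square$

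By 1.C and 2.D, the group $P_J$ acts on a building $D_J$ with fundamental domain $C_J$. Let $y_w$ be the chamber given by $w\in C_J$, and put $y_{vw}=v.y_w$ for $v\in W_J$. This defines $y_w\in D_J$ for every $w\in W$. Likewise, every spherical residue $R$ of $W$ gives a residue of $D_J$. It contains the $y_w$ for $w\in R$, and its stabilizer is $G_J(R)$.

**3.B** *Inclusions of parabolic subgroups.* — Put $\Omega_J=\prod_{s\in J}\Omega_s$. For $R\in\mathcal R_J$, let $G_J(R)$ act on the factor $\Omega_s$ through $L_s$ if $s\in K(J,R)$, and through the action $\Omega_{\alpha_s}$ of its second factor otherwise. By $(\star\star)$, these actions agree under inclusions. So $P_J$ acts on $\Omega_J$, and it is transitive because it contains $\prod_{s\in J}L_s$.

**Proposition.** — *Let $I\subset J$. The map $P_I\to P_J$ is injective, and its image is the stabilizer of the point $\underline\infty=(\infty,\dots,\infty)$ of $\Omega_{J\setminus I}$. There is a unique $P_I$-equivariant isomorphism $D_I\to D_J$ sending each $y_w$ to $y_w$.*

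*Proof.* Let $P^*$ be this stabilizer. Fix $R\in\mathcal R_J$ and write $K=K(J,R)$. The $P^*$-orbits in the $P_J$-orbit of $R$ correspond to the $G_J(R)$-orbits in $\Omega_{J\setminus I}$. As in 2.D, the latter are represented, once each, by the points $v.\underline\infty$ with $v\in W_{J\setminus(I\cup K)}$. The corresponding residues $vR$ are exactly the members of $\mathcal R_I$ in the $W_J$-orbit of $R$. Hence $P^*$ acts on $D_J$ with fundamental domain $C_I$.

It remains to compute stabilizers. Let $V$ be the set of letters of $v$. The stabilizer of $v.\underline\infty$ in $G_J(R)$ is obtained by replacing $L_s$ with $U_sT_s$ for $s\in K\setminus I$, and omitting $U_{\alpha_s}$ for $s\in V$. Its conjugate by $v$ is the stabilizer of $vR$ in $P^*$. Now
$$K(I,vR)=K\cap I,\qquad \Phi(vR)=v\bigl(\Phi(R)\setminus\{\alpha_s:s\in V\}\bigr).$$
So this conjugate is the subgroup $G_I(vR)$ of $G_J(vR)$.

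By 1.C (i) and 3.A, the pair $(P^*,D_J)$ is therefore identified with $(P_I,D_I)$. The isomorphism is unique because every chamber is a translate of some $y_w$. $\square$

**3.C** *The codistance.* — Let $\Lambda$ be the direct limit of the groups $P_J$.

By 3.B, the actions of the $P_J$ on the $\Omega_J$ satisfy 1.C (ii) with $C=\{1\}$. So the $P_J$ embed in $\Lambda$, and $\Delta_+=\Lambda/B$ is a building of type $(W,S)$.

By 3.B again, the $P_J$ act compatibly on $\Delta_-=D_\varnothing$. So $\Lambda$ acts on $\Delta_-$. The $n_s$ satisfy the relations of $W$, and $n_s.y_w=y_{sw}$. We may therefore regard $W$ as a subgroup of $\Lambda$.

Each $B$-orbit of chambers of $\Delta_-$ contains exactly one $y_w$. Define $f:\Delta_-\to W$ by $f(b.y_w)=w$ for $b\in B$, and put
$$\delta^*(gB,y)=f(g^{-1}.y).$$

**Theorem.** — *The triple $\Delta=(\Delta_+,\Delta_-,\delta^*)$ is a twin building of type $(W,S)$, whose $s$-panels have $d_s$ chambers. The group $\Lambda$ acts on it faithfully and strongly transitively.*

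*Proof.* The map $\delta^*$ is well defined and $\Lambda$-invariant. So we may assume $x=B$ in both axioms.

For (Tw$_-$), we may translate by $B$ and assume that the panel contains $y_w$ and $y_{ws}$, with $\ell(ws)>\ell(w)$. By 2.D it is $\Omega_a$ for $a=w\alpha_s$, with $y_{ws}=\infty$ and $y_w=o$. Its chambers other than $y_{ws}$ form the orbit of $y_w$ under $U_a\subset B$. So $f$ takes the value $ws$ once and the value $w$ elsewhere.

For (Tw$_+$), the panel is $P_{\{s\}}/B$. It consists of $B$ and the $un_sB$ with $u\in U_s$. Translating by $P_{\{s\}}$, we may assume $y=y_w$ with $w\in C_{\{s\}}$, that is, $\ell(sw)<\ell(w)$. Then $U_s$ fixes $y_w$, since $\alpha_s\in\Phi(\{w\})$. Hence
$$\delta^*(B,y_w)=w,\qquad \delta^*(un_sB,y_w)=f(n_s.y_w)=sw .$$

The group $\Lambda$ is transitive on $\Delta_+$, and $B$ is transitive on $f^{-1}(1)$. So the action is strongly transitive. The stabilizer of the pair $(B,y_1)$ is $G_\varnothing(\{1\})=T$, which acts faithfully on the union of the panels of $y_1$. $\square$

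The twin apartment through $B$ and $y_1$ consists of the chambers $x_w=wB$ and $y_w$. Taking $\mathcal L=\varnothing$, we obtain every admissible family $(d_s)$.

**Remark.** — If $a=w\alpha_s$ is positive, then $u_a(x)=wxw^{-1}$ in $\Lambda$. This follows from the relations of the groups $P_{\{r\}}$, by induction on $\ell(w)$. In particular, $\Lambda$ is generated by the finite groups $L_s$.

## 4. Failure of the Moufang property

The subgroups $U_a$ of $\Lambda$ need not be root groups. We must show more, namely that the full automorphism group of $\Delta$ has too few root automorphisms.

**4.A** *Choice of the links.* — Let $(W,S)$ be irreducible of rank at least two, and choose non-commuting $\sigma,\tau\in S$. We impose the following on the admissible family $(d_s)$.

**Assumption.** — *The integer $d_\tau$ is an odd prime power. The integer $d_\sigma$ is even, or is a prime power other than $3$.*

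We take $L_\tau$ affine. We take $L_\sigma$ affine if $d_\sigma$ is a prime power, and projective otherwise, in which case its field has odd order. In both cases inversion is a non-trivial automorphism of $U_\sigma$.

For $k\geq0$, put $\beta_k=(\tau\sigma)^k\tau\alpha_\sigma$. This is the positive root cutting the $\sigma$-panel of $(\tau\sigma)^{k+1}$. For $E\subset\mathbf N$, let
$$\mathcal L_E=W\cdot\{(\beta_k,\alpha_\tau):k\in E\}.$$
Let $\Lambda_E$ and $\Delta_E$ be the resulting group and twin building.

The pairs $(\beta_k,\alpha_\tau)$ lie in distinct $W$-orbits. Indeed, the retraction $W\to\langle\sigma,\tau\rangle$ kills the stabilizer $W_{\tau^\perp}$ of $\alpha_\tau$, and it fixes the reflections of the $\beta_k$, which are distinct. So $(\beta_k,\alpha_\tau)$ is linked if and only if $k\in E$.

**4.B** *The counterexamples.* — We can now answer the first part of the question.

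**Theorem.** — *If $E$ is neither empty nor all of $\mathbf N$, then $\Delta_E$ is not Moufang. In particular, the twin $BN$-pair of $\Lambda_E$ does not come from a twin root datum.*

*Proof.* Choose $u\in U_\tau$ with $\eta(u)=-1$. It fixes $x_1$ and $y_\tau$, hence the twin root of $\alpha_\tau$ by 1.A.2.

Consider a panel of $W$ contained in $-\alpha_\tau$, and let $a$ be the positive root cutting it. By 2.D, the element $u$ acts on the corresponding panel of $\Delta_-$ as it does on $\Omega_a$. So it acts by inversion if $(a,\alpha_\tau)$ is linked, and trivially otherwise.

Put $w_k=(\tau\sigma)^{k+1}$. This element lies in $-\alpha_\tau$ and does not centralize $\tau$. By $(\star)$, all its panels lie in $-\alpha_\tau$. Thus $u$ acts non-trivially on the $\sigma$-panel of $y_{w_k}$ if $k\in E$. If $k\notin E$, it acts trivially on every panel of $y_{w_k}$.

Suppose that $\Delta_E$ is Moufang. Then some $g$ in the root group of our twin root satisfies $g\mathbb A=u\mathbb A$. The automorphism $h=g^{-1}u$ stabilizes $\mathbb A$ and fixes $x_1$, so it fixes $\mathbb A$ pointwise. It agrees with $u$ on all panels of all the $y_{w_k}$, since $g$ acts trivially there. Taking $k\notin E$, the rigidity theorem gives $h=1$. Taking $k\in E$, we get $h\neq1$. $\square$

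**4.C** *Number of examples and finite quotients.* — Call $E$ *periodic* if there is $m\geq1$ such that $k\in E\Leftrightarrow k+m\in E$ for all $k\geq0$. There is a continuum of non-periodic sets, and each satisfies the hypothesis of 4.B.

Indexing commutation relations by sets of integers goes back to Tits' trivalent twin trees [T3]. The periodicity argument in (ii) is the one used for Moufang twin trees in [CR].

**Proposition.** — (i) *Each isomorphism class of twin buildings contains $\Delta_E$ for at most countably many $E$.*

(ii) *If $E$ is not periodic, then $\Lambda_E$ is not residually finite. Hence it is not linear over any field.*

*Proof.* The groups $U_{\beta_k}$ and $U_\tau$ lie in $G_\varnothing(\{w_k\})$, which embeds in $\Lambda_E$. So the element $u$ of 4.B inverts $U_{\beta_k}$ if $k\in E$, and centralizes it otherwise.

(i). By the remark in 3.C, it follows that $E$ is determined by the kernel of the homomorphism from the free product of the $L_s$ to $\mathrm{Aut}(\Delta_E)$. This free product is finitely generated. The automorphism group of a thick locally finite twin building is countable, by the rigidity theorem. So a given twin building admits only countably many such homomorphisms.

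(ii). In a finite quotient, let $m$ be the order of $\tau\sigma$. Then $u_{\beta_k}(x)$ and $u_{\beta_{k+m}}(x)$ have the same image for all $k$ and $x$. Choose $k$ such that exactly one of $k$ and $k+m$ lies in $E$. The image of $u$ both inverts and centralizes the image of $u_{\beta_k}(x)$. So $x^2$ dies in every finite quotient, for every $x\in U_\sigma$. Some of these squares are non-trivial. The last assertion follows from Malcev's theorem, as $\Lambda_E$ is finitely generated. $\square$

Taking all $d_s$ equal to $d$ gives the first theorem of the introduction.

**Example.** — Let $S=\{\sigma,\tau\}$, $L_\sigma=\mathrm{Alt}(4)$, $L_\tau=\mathrm{Sym}(3)$ and $E=\{0\}$. Put $A=\bigoplus_{k\geq0}\mathrm{Sym}(3)$ and $A'=\mathbf Z/3\times A$. Then
$$B=A*A',\qquad P_{\{\tau\}}=\mathrm{Sym}(3)*_{\mathbf Z/2}A,\qquad P_{\{\sigma\}}=\mathrm{Alt}(4)*_{\mathbf Z/3}A'.$$
The group $P_{\{\sigma\}}*_BP_{\{\tau\}}$ is strongly transitive on a non-Moufang twin tree of valencies $4$ and $3$.

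**Remark.** — Suppose that $L_\sigma=\mathrm{AGL}_1(F)$ and $E\neq\varnothing$. The stabilizer of a $\sigma$-panel of $\Delta_-$ then induces both $L_\sigma$ and the inversion of $F^\times$. By a theorem of L. Carlitz [Car], these generate the full symmetric group of $F$.

## 5. Thickness

In this section $(W,S)$ is an arbitrary Coxeter system. Let $\Delta$ be a thick locally finite twin building of this type, and let $G\leq\mathrm{Aut}(\Delta)$ be strongly transitive. The last remark shows that the stabilizer of one panel can induce a very large group on it. The stabilizer of two opposite panels is much more restricted.

**5.A** *A second action of the point stabilizer.* — Let $L$ be a doubly transitive permutation group on a set $\Omega$. Choose distinct points $\infty$ and $o$, and put $Q=L_\infty$ and $H=L_{\infty,o}$. We consider the following property.

(P) *There is a homomorphism $\psi:Q\to\mathrm{Sym}(\Omega)$ whose image fixes both $\infty$ and $o$, and such that $\psi(h)=h$ for all $h\in H$.*

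Fix a twin apartment $\mathbb A$ and $s\in S$. Let $\Omega$ and $\Omega'$ be the $s$-panels of $x_1$ and $y_1$. Let $M$ be the stabilizer of both in $G$, and let $L$ be the group induced by $M$ on $\Omega$.

**Lemma.** — *The group $L$ is doubly transitive. If $st$ has infinite order for some $t\in S$, then $L$ has property* (P).

*Proof.* Being at codistance $s$ defines an $M$-equivariant bijection $\Omega\to\Omega'$, and all other pairs in $\Omega\times\Omega'$ are opposite. Since $M$ is transitive on these opposite pairs, it is doubly transitive on $\Omega$.

Put $\infty=x_1$ and $o=x_s$. Their images in $\Omega'$ are $y_s$ and $y_1$. So $M_{\infty,o}$ is the pointwise stabilizer $T$ of $\mathbb A$. It is finite by the rigidity theorem. By 1.A.2, the group $M_\infty$ fixes $x_w$ for all $w\in\alpha_s$.

By strong transitivity, some element of $G$ stabilizes $\mathbb A$ and induces $ts$ on it. This element normalizes the finite group $T$, so one of its positive powers $n$ centralizes $T$. The chambers $n.\infty$ and $n.o$ are $x_{(ts)^k}$ and $x_{(ts)^ks}$ for some $k\geq1$. Both indices lie in $\alpha_s$, so $M_\infty$ fixes both chambers.

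For $g\in M_\infty$, let $\psi(g)$ be the restriction of $n^{-1}gn$ to $\Omega$. It fixes $\infty$ and $o$, and it is the restriction of $g$ when $g\in T$. The kernel of $M_\infty\to Q$ lies in $T$, so $\psi$ factors through $Q$. $\square$

**5.B** *Doubly transitive groups.* — We go through the list of finite doubly transitive groups [Cam, Tables 7.3 and 7.4]. The indices of subgroups quoted below are in [At] and [KL, Table 5.2.A].

**Proposition.** — *Let $L$ be a finite doubly transitive group of degree $d\geq3$ with property* (P). *Then either $L$ is of affine type, or its socle is $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$, $\mathrm{PSU}_3(q)$ or ${}^2G_2(q)'$ in the natural action, of degree $q+1$, $q^2+1$, $q^3+1$ or $q^3+1$ respectively. In particular, $d$ is admissible.*

*Proof.* We use two observations.

(a) Every orbit of $\psi(Q)$ is a union of $H$-orbits, and has at most $d-2$ points.

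(b) Let $X\leq H$ have fixed set $Y$. Then $\psi(N_Q(X))$ preserves $Y$. An element of $N_Q(X)$ which acts trivially on $Y$ lies in $H$, so it also acts trivially on $Y$ under $\psi$. Hence the group induced by $N_Q(X)$ on $Y$ inherits a second action as in (P).

The groups to be excluded fall into four classes.

**5.B.1** In the following cases, $Q$ has a non-abelian simple normal subgroup $Q_0$ of index at most $2$.

| socle of $L$ | $d$ | $Q_0$ |
|---|---|---|
| $\mathrm{Alt}(d)$ | $d\geq6$ | $\mathrm{Alt}(d-1)$ |
| $\mathrm{Sp}_{2m}(2)$, $m\geq3$ | $2^{m-1}(2^m-1)$ | $\Omega^-_{2m}(2)$ |
| $M_{11}$, $M_{12}$ | $12$, $12$ | $\mathrm{PSL}_2(11)$, $M_{11}$ |
| $M_{22}$, $M_{23}$, $M_{24}$ | $22$, $23$, $24$ | $\mathrm{PSL}_3(4)$, $M_{22}$, $M_{23}$ |
| $\mathrm{Co}_3$ | $276$ | $\mathrm{McL}$ |

The group $H$ has an orbit of length greater than $2$, so $\psi(Q_0)\neq1$. But in each case the least index of a proper subgroup of $Q_0$ is $d-1$. This contradicts (a).

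**5.B.2** There are four further cases with such a subgroup $Q_0$.

| $L$ | $d$ | $Q_0$ | $H$-orbits outside $\{\infty,o\}$ | indices of maximal subgroups of $Q_0$ |
|---|---|---|---|---|
| $\mathrm{PSL}_2(11)$ | $11$ | $\mathrm{Alt}(5)$ | $3,6$ | $5,6,10$ |
| $M_{11}$ | $11$ | $\mathrm{Alt}(6)$ | $9$ | $6,10,15$ |
| $\mathrm{Alt}(7)$ | $15$ | $\mathrm{PSL}_2(7)$ | $12,1$ | $7,8$ |
| $\mathrm{HS}$ | $176$ | $\mathrm{PSU}_3(5)$ | $12,72,90$ | $50,126,175,525$ |

Consider the $\psi(Q)$-orbit containing the first listed $H$-orbit. By (a), its length lies in $\{3,9\}$, $\{9\}$, $\{12,13\}$ or $\{12,84,102,174\}$ respectively. The orbits of $\psi(Q_0)$ in it have a common length greater than $1$. So its length is divisible by one of the listed indices, which is false.

**5.B.3** Let $L=\mathrm{Sp}_{2m}(2)$, with $m\geq3$ and $d=2^{m-1}(2^m+1)$. Then $Q=\mathrm O^+_{2m}(2)$ acts on $\Omega\setminus\{\infty\}$ as on the non-zero singular vectors. Choose a totally singular subspace $V$ of dimension $m$ containing $o$, and let $X$ be its pointwise stabilizer. The vectors fixed by $X$ are those of $V$, and $N_Q(X)$ induces $\mathrm{GL}_m(2)$ on $V$.

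The stabilizer of $o$ in $\mathrm{GL}_m(2)$ is transitive on the other $2^m-2$ non-zero vectors. By (b), $\mathrm{GL}_m(2)$ therefore has a subgroup of index $2^m-2$. For $m\neq4$, its least proper index is $2^m-1$. For $m=4$, it is $\mathrm{Alt}(8)$, which has no subgroup of index $14$.

**5.B.4** Finally, let $\mathrm{PSL}_m(q)\leq L\leq\mathrm{P\Gamma L}_m(q)$ act on projective space, with $m\geq3$. Apply (b) to the pointwise stabilizer of a plane through $\infty$ and $o$. Its fixed set is that plane, so we may assume $m=3$.

Let $\lambda$ be the line through $\infty$ and $o$. Let $O\trianglelefteq Q$ be the group of elations with centre $\infty$. It is elementary abelian of order $q^2$. The fixed set of $O\cap H$ is $\lambda$, so $\psi(O)$ preserves $\lambda$.

The group $H$ normalizes $O$ and is transitive on the $q-1$ points of $\lambda\setminus\{\infty,o\}$. So the $\psi(O)$-orbits on these points have a common length, which divides both $q^2$ and $q-1$. Hence $\psi(O)$ fixes $\lambda$ pointwise.

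Every non-trivial element of $O$ is conjugate in $Q$ to an element of $O\cap H$. It therefore has exactly $q+1$ fixed points under $\psi$. It follows that $\psi(O)$ is regular on the set $A$ of the $q^2$ points outside $\lambda$, and that $\psi(Q)$ preserves $A$.

Choose a line through $o$ other than $\lambda$. Let $Z\simeq\mathrm{SL}_2(q)$ be the standard subgroup of $Q$ stabilizing this line. Let $e\in Z\cap H$ be a non-trivial elation with centre $o$ and axis $\lambda$. Then $\psi(e)=e$ has no fixed point in $A$. We shall produce one.

If $q$ is odd, the central involution of $Z$ inverts $O$. Under $\psi$ it therefore has exactly one fixed point in $A$, and $\psi(e)$ fixes this point.

If $q$ is even, $e$ is an involution and $C_O(e)=[O,e]$. Take $p\in A$, and write $\psi(e)p=\psi(g)p$ with $g\in O$. From $e^2=1$ we get $g\in C_O(e)$. So $g=g'\cdot eg'e$ for some $g'\in O$, and $\psi(e)$ fixes $\psi(g')p$.

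This contradiction exhausts the list. $\square$

**5.C** *Conclusion.* — Together with 3.C, the following statement gives the second theorem of the introduction.

**Theorem.** — *Let $\Delta$ be a thick locally finite twin building of type $(W,S)$ with a strongly transitive group. If $s$ is not an isolated node of the diagram, then the size $d_s$ of the $s$-panels is admissible.*

*Proof.* Choose $t\in S$ not commuting with $s$. If $st$ has infinite order, apply 5.A and 5.B. Otherwise an $\{s,t\}$-residue is a finite thick generalized polygon, on which its stabilizer is strongly transitive. Such a polygon is Moufang and belongs to a finite group of Lie type [BVM]. So $d_s-1$ is a prime power. $\square$
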